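\documentclass[twoside,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rra}{\rightrightarrows}

\begin{document}

\centerline{\Large Morita theory for all Poisson manifolds}
\vspace*{.7cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

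\begin{abstract}
Every Poisson manifold $P$ has a symplectic Weinstein groupoid $\cH(T^*P)$, and so Morita equivalence makes sense for all Poisson manifolds. In this paper we determine which Morita classes occur and how to recognize them. We show that every effective symplectic Weinstein groupoid, and every connected $1$-shifted symplectic differentiable stack, comes from a Poisson manifold. We characterize Morita equivalence without stacks, by dual pairs that need not be complete. Finally we prove the Poisson analogue of Morita's theorem: the abstract category of symplectic torsors of a connected Poisson manifold determines it up to Morita equivalence and a constant rescaling of the bracket.
\end{abstract}

\section{Introduction}

Morita equivalence of Poisson manifolds was introduced by Xu \cite{X1}. Recall that a {\em dual pair} $P_1\leftarrow S\to P_2$ is a symplectic manifold with two surjective submersions, the first Poisson and the second anti-Poisson, whose fibres are symplectic orthogonals of each other. Xu calls $P_1$ and $P_2$ Morita equivalent if there is a dual pair whose maps are complete and whose fibres are {\em 1-connected}, that is, nonempty, connected and simply connected. Completeness forces integrability, so a non-integrable Poisson manifold is not even equivalent to itself. Crainic and Fernandes \cite[Section 9]{CF} asked for a satisfactory notion covering all Poisson manifolds.

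With this goal in mind, Tseng and Zhu \cite{TZ1,TZ2} attached to every Poisson manifold $P$ a {\em symplectic Weinstein groupoid} $\cH(T^*P)\rra P$. Its space of arrows is an effective \'etale stack. When $P$ is integrable it is the source-simply connected symplectic groupoid of $P$. We call two Poisson manifolds {\em Morita equivalent} if these symplectic groupoids are. For integrable manifolds this is Xu's notion, with non-Hausdorff $S$ allowed. Bursztyn and Zhu \cite{BZ} outlined a program along these lines. Bursztyn, Noseda and Zhu \cite{BNZ} built the theory of bibundles that it requires, and expected a description of the resulting equivalence by Lie algebroid data alone. Infinitesimal notions of equivalence were proposed by Ginzburg \cite{Gi} and Villatoro \cite{Vi}.

The definition raises three questions. Which Morita classes occur? Can equivalence be recognized without stacks? And is it detected by representations, as it is for rings? We answer all three. The answer to the first is that there is no restriction.

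\begin{theorem}\label{main1}
Let $\K\rra X$ be an effective symplectic Weinstein groupoid, for instance a symplectic groupoid with arbitrary source fibres. There is a Poisson manifold $P$ of dimension $\dim X+6$, containing $X$ as a closed Poisson transversal that meets every leaf, such that $\cH(T^*P)|_X\cong\K$ as symplectic Weinstein groupoids. If $\K$ is a Lie groupoid, then $P$ is integrable.

Moreover, every quasi-symplectic groupoid with connected orbit space is Morita equivalent to the source-simply connected symplectic groupoid of an integrable Poisson manifold.
\end{theorem}

Quasi-symplectic groupoids \cite{BCWZ,X2} present the $1$-shifted symplectic differentiable stacks. So the connected stacks of this kind correspond exactly to the Morita classes of connected integrable Poisson manifolds.

The answer to the second question is that, after stabilizing, one may delete the word ``complete'' from Xu's definition. Call a Poisson transversal $X\subset P$ {\em full} if it meets every leaf and $\cH(T^*P)|_X$ has 1-connected source fibres. We give $\R^{2m}$ its standard symplectic structure.

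\begin{theorem}\label{main2}
For arbitrary Poisson manifolds $P_1$ and $P_2$ the following are equivalent.
\begin{enumerate}
\item $P_1$ and $P_2$ are Morita equivalent.
\item For some $m$ there is a dual pair $P_1\times\R^{2m}\leftarrow S\to P_2\times\R^{2m}$ with 1-connected fibres, where $S$ is an ordinary Hausdorff symplectic manifold.
\item Some Poisson manifold contains both $P_1$ and $P_2$ as full closed Poisson transversals.
\end{enumerate}
\end{theorem}

Condition 3 is modelled on the linking algebra of Brown, Green and Rieffel \cite{BGR}, with Poisson transversals in place of corners.

For the third question, let $\Tors(P)$ be the category of {\em symplectic torsors}. These are the symplectic \'etale stacks with a principal Hamiltonian action of $\cH(T^*P)$ whose quotient is a manifold. Morphisms are equivariant symplectic open embeddings (see Definition \ref{chart}). When $P$ is integrable, let $\Rep(P)$ be the category of all Hamiltonian $\cH(T^*P)$-manifolds, not necessarily Hausdorff, whose moment map is a submersion. Its morphisms are the equivariant local symplectomorphisms. Its Hausdorff objects are the complete symplectic realizations that are submersions.

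Morita equivalent manifolds have equivalent representation categories \cite{X1}, but the converse is false \cite{BW}. Indeed, multiplying the bracket by a constant does not change these categories, while it changes Morita invariants such as modular periods \cite{BR}. Bursztyn and Weinstein \cite[Section 5]{BW} proposed to use torsors, together with their quotient Poisson manifolds, and left open whether these determine the Morita class. We show that rescaling is the only ambiguity, even for the abstract category.

\begin{theorem}\label{main3}
Let $(P_1,\pi_1)$ and $(P_2,\pi_2)$ be connected Poisson manifolds. The categories $\Tors(P_1)$ and $\Tors(P_2)$ are equivalent if and only if $(P_1,\pi_1)$ is Morita equivalent to $(P_2,\lambda\pi_2)$ for some constant $\lambda\neq0$. One can take $\lambda=1$ if and only if some equivalence commutes with passing to the quotient Poisson manifold. For integrable manifolds, the first statement also holds with $\Rep$ in place of $\Tors$.
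\end{theorem}

Along the way we obtain the following result on Lie algebroids. Its second part identifies Ginzburg's weak Morita equivalence with the stacky one, as expected in \cite{BNZ}.

\begin{theorem}\label{main4}
\hfill
\begin{enumerate}
\item Every Lie groupoid is Morita equivalent to one with 1-connected source fibres.
\item Let $A_i\to M_i$ be two Lie algebroids. Then $\cH(A_1)$ and $\cH(A_2)$ are Morita equivalent if and only if there are submersions $M_1\leftarrow Z\to M_2$ with 1-connected fibres along which the pull-back algebroids of $A_1$ and $A_2$ are isomorphic.
\end{enumerate}
\end{theorem}

All four theorems rest on one construction, which attaches handles to a Poisson manifold with arbitrary singularities (Proposition \ref{handles}). It combines the usual procedure of killing homotopy groups with the standard suspension of a Hamiltonian isotopy. Three other ideas are borrowed. The implication from 2 to 1 in Theorem \ref{main2} adapts arguments known in the integrable case \cite{BR,CF,FM,Gi,Vi}. Quasi-symplectic groupoids are reduced to symplectic groupoids over small slices as in \cite{X2,Zu}. Recovering a symplectic structure up to scale from its transformations goes back to Banyaga \cite{Ba}.

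Section \ref{stacks} collects what we need about Weinstein groupoids and their quotients. Section \ref{symp} introduces Poisson charts of a symplectic stack. In Section \ref{hand} we attach handles and prove Theorems \ref{main1} and \ref{main4}. In Section \ref{morita} we prove Theorems \ref{main2} and \ref{main3}.

\section{Stacks and Weinstein groupoids}\label{stacks}

\subsection{Definitions}
Manifolds are Hausdorff, second countable and of pure dimension, unless stated otherwise. The arrow space of a Lie groupoid is second countable but may be non-Hausdorff.

By a stack we mean a sheaf of $\infty$-groupoids on the site of manifolds; only sheaves of 2-groupoids will occur. From the general theory \cite[Chapter 6]{Lu} we use descent in the following forms. Maps to a stack glue over open covers. A groupoid object is the \v Cech nerve of the map to its quotient. The target of an epimorphism is the colimit of its \v Cech nerve, and this colimit can be computed from the face maps alone.

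An {\em \'etale stack} is a stack presented by an \'etale Lie groupoid. Forms, vector fields, submersions and \'etale maps are defined in local charts, and these maps need not be representable. An \'etale stack is {\em effective} if each arrow of a presentation is determined by the germ of diffeomorphism that it induces. Equivalently, submersions from manifolds to the stack have no nontrivial automorphisms.

The fundamental group of an \'etale stack is defined by its covering spaces, so van Kampen's theorem holds for open covers. Its elements are represented by {\em Haefliger loops} \cite[Chapter III.$\G$]{BH}. These are cyclic sequences of paths $c_i$ in the object space of a presentation, together with arrows $g_i$ from the end of $c_i$ to the start of $c_{i+1}$.

\begin{lemma}\label{vietoris}
Let $F\to F'$ be a submersion of \'etale stacks with 1-connected fibres. Then $F$ is 1-connected if and only if $F'$ is.
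\end{lemma}
\begin{proof}
A covering of $F$ is constant on each fibre. Its pull-backs by two local sections are therefore identified by transport along the fibres, and they glue to a covering of $F'$. This operation is inverse to the pull-back of coverings.
\end{proof}

\subsection{Quotient Stacks}
A {\em Weinstein groupoid} $\K\rra X$ is a groupoid object in stacks such that $X$ is a manifold, $\K$ is an \'etale stack, and the source and target are submersions. It is {\em effective} if the stack $\K$ is. Let $\X=X/\K$ be its quotient, so that $\K=X\times_\X X$. Two Weinstein groupoids are {\em Morita equivalent} if their quotients are isomorphic.

A map $U\to\X$ from a manifold lifts locally to $X$, so $U\times_\X X$ is an \'etale stack. We call $U\to\X$ a {\em submersion} if $U\times_\X X\to X$ is one, and an {\em atlas} if the latter map is also surjective.

Let $U\to\X$ be a submersion and $V\to\X$ any map from a manifold. Then $U\times_\X V$ is an \'etale stack. We write $p_1,p_2$ for its projections; $p_2$ is a submersion. When $V$ is a point $x$ we obtain the {\em fibre} $U_x$. When $V=U$ we obtain a Weinstein groupoid $U\times_\X U\rra U$, whose source and target fibres are fibres of $U$. Its quotient is $\X$ if $U$ is an atlas.

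\begin{definition}
A submersion $U\to\X$ is {\em full} if all its fibres are 1-connected. In particular it is then an atlas.
\end{definition}

\begin{lemma}\label{effective}
If $\K$ is effective, an isomorphism between two submersions $W\to\X$ has no nontrivial automorphisms. Hence $U_0\times_\X\dots\times_\X U_n$ is effective for all submersions $U_i\to\X$.
\end{lemma}
\begin{proof}
These automorphisms form a sheaf, so we may pull back along a surjective submersion onto $W$. Replacing $W$ by an \'etale atlas of $W\times_\X\K$, we may assume that one of the two maps factors through a submersion $W\to\K$. The group in question is then isomorphic to the automorphism group of this submersion, which is trivial.
\end{proof}

\subsection{The Groupoid $\cH(A)$}
Let $A\to X$ be a Lie algebroid. Homotopy defines a foliation of finite codimension on the separable Banach manifold of $A$-paths. Its monodromy and holonomy groupoids present \'etale stacks $\G(A)$ and $\cH(A)$. Thus $\cH(A)$ is effective, and $\G(A)\to\cH(A)$ is \'etale with connected fibres.

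\begin{theorem}[\cite{TZ1,Zh}]\label{known}
\hfill
\begin{enumerate}
\item $\G(A)$ and $\cH(A)$ are Weinstein groupoids with Lie algebroid $A$ and 1-connected source fibres, and $\G(A)\to\cH(A)$ is a morphism.
\item For every Weinstein groupoid $\K$ with Lie algebroid $A$ there is a morphism $\G(A)\to\K$ inducing the identity of $A$.
\end{enumerate}
\end{theorem}

The morphism in part 2 integrates an $A$-path to a path in $\K$ starting at a unit, and takes its end point. It is \'etale because it induces the identity of $A$.

\begin{lemma}\label{unique}
Let $\K\rra X$ be a Weinstein groupoid with Lie algebroid $A$.
\begin{enumerate}
\item If $\K$ is effective, there is an \'etale morphism $\cH(A)\to\K$ inducing the identity of $A$.
\item Let $\Phi:\K'\to\K$ be an \'etale morphism over $\id_X$. Suppose that $\K'$ is effective with connected source fibres, and that $\K$ has 1-connected source fibres. Then $\Phi$ is an isomorphism.
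\end{enumerate}
\end{lemma}
\begin{proof}
1. Use a subscript $n$ for the stack of composable $n$-tuples. The map $\G(A)_n\to\cH(A)_n$ is \'etale with connected fibres. So these stacks have presentations with the same objects, the second being a quotient of the first by arrows that act trivially on germs. Since $\K_n$ is effective, the \'etale map $\G(A)_n\to\K_n$ kills these arrows and factors through $\cH(A)_n$.

The factorizations commute with the face maps up to isomorphism. These are isomorphisms between submersions into effective stacks, so they are unique and hence coherent. We obtain a map of quotient stacks under $X$, which is the same as a morphism of groupoids.

2. The orbits of $\K'$ on a source fibre $\K_x$ are open, so $\K'_x\to\K_x$ is surjective. Its pull-back along itself is a product with fibre $\Phi^{-1}(1_x)$, so it is locally trivial. The connected components of its fibres therefore form a covering of $\K_x$. This covering is connected because $\K'_x$ is, so it has one sheet. Thus $\Phi$ is essentially surjective and full on points. It is faithful because an arrow killed by an \'etale map acts trivially on germs. An \'etale map with these properties is an isomorphism.
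\end{proof}

\section{Symplectic stacks}\label{symp}

\subsection{Poisson Charts}
A Weinstein groupoid is {\em symplectic} if it carries a multiplicative symplectic form. Its base is then a Poisson manifold, and the source map is Poisson. Conversely, $\cH(T^*P)$ is symplectic and induces the given Poisson structure on $P$ \cite[Theorem 1.1]{TZ2}. As for local symplectic groupoids, $\dim\K=2\dim X$ and the form identifies the Lie algebroid with $T^*X$. Our convention is $i_{X_f}\omega=df$ and $X_f=\pi^\sharp df$.

Let $\Omega^2_{cl}$ be the sheaf of closed 2-forms. By descent, a closed multiplicative 2-form $\omega$ on $\K$ is the same as an $\Omega^2_{cl}$-torsor $\T$ on $\X$ with a section $\tau_X$ over $X$. The two are related by $\omega=p_1^*\tau_X-p_2^*\tau_X$.

A {\em symplectic stack} is a pair $(\X,\T)$ obtained in this way from an effective symplectic Weinstein groupoid. Two such groupoids are {\em Morita equivalent} if their symplectic stacks are isomorphic. We write $\X(P)$ for the symplectic stack of $\cH(T^*P)$.

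Let $U,V\to\X$ be submersions with sections $\tau_U,\tau_V$ of $\T$. On $U\times_\X V$ we have the closed form
\[ \omega_{UV}=p_1^*\tau_U-p_2^*\tau_V, \]
and $\omega_{UW}=\omega_{UV}+\omega_{VW}$ on triple products. Let $A_U$ be the Lie algebroid of $U\times_\X U$. Its sections $a$ define invariant vector fields $\tilde a$ on $U\times_\X V$, and these span $\ker dp_2$. By the cocycle identity, $i_{\tilde a}\omega_{UV}$ does not depend on $V$, so it descends to $U$. Thus
\begin{equation}\label{IM}
i_{\tilde a}\,\omega_{UV}=p_1^*\sigma_U(a)
\end{equation}
for a bundle map $\sigma_U:A_U\to T^*U$.

\begin{remark}\label{determined}
If the fibres of $U$ are connected, then $\sigma_U$ determines $\omega_{UU}$, as in \cite{BCWZ}. Indeed, by (\ref{IM}) the difference of two closed multiplicative forms with the same $\sigma_U$ is basic for $p_2$. It vanishes on the units, so it is zero.
\end{remark}

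\begin{definition}\label{chart}
A {\em Poisson chart} of a symplectic stack is a submersion $U\to\X$ with a section $\tau_U$ such that $\omega_{UX}$ is nondegenerate. A {\em morphism} of charts is an open embedding $U\to V$, together with an isomorphism between the two maps $U\to\X$ that matches $\tau_U$ with $\tau_V$. We write $\Tors(P)$ for the category of Poisson charts of $\X(P)$.
\end{definition}

This is an ordinary category by Lemma \ref{effective}. The torsor that corresponds to a chart $U$ is $(P\times_\X U,\omega_{PU})$, and its quotient is $U$.

\begin{lemma}\label{dual}
If $U$ and $V$ are Poisson charts, then $\omega_{UV}$ is symplectic, and $\ker dp_1$ and $\ker dp_2$ are symplectic orthogonals of each other. Every chart is naturally a Poisson manifold, $p_1$ is Poisson and $p_2$ is anti-Poisson.
\end{lemma}
\begin{proof}
Let $n=\dim X$. The stack $U\times_\X X\times_\X V$ has codimension $n$ in the symplectic \'etale stack $(U\times_\X X)\times(X\times_\X V)$. So the kernel of $\omega_{UX}+\omega_{XV}$ on it has dimension at most $n$. This form is the pull-back of $\omega_{UV}$ along a surjective submersion with $n$-dimensional fibres. Hence $\omega_{UV}$ is nondegenerate.

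The two kernels are orthogonal by (\ref{IM}), and they have complementary dimensions $\dim V$ and $\dim U$. Taking $V=U$ we obtain a symplectic Weinstein groupoid, so $U$ is Poisson. By (\ref{IM}), for every $V$ the Hamiltonian vector field of $p_1^*f$ is $\tilde a$ with $\sigma_U(a)=df$. It projects to $X_f$, so $p_1$ is Poisson. The claim about $p_2$ follows by symmetry.
\end{proof}

In particular the notion of chart does not depend on the presenting groupoid, and the dimensions of two charts whose images meet have the same parity.

\begin{example}\label{ex}
Let $U$ be a Poisson chart.
\begin{enumerate}
\item If $(W,\omega_W)$ is a symplectic manifold, then $U\times W$ with the section $\tau_U+\omega_W$ is a chart with the product Poisson structure. We call it a {\em product chart}. If $U$ is full, so is $U\times\R^{2m}$.
\item A Poisson transversal $Y\subset U$ is a chart, with its usual Poisson structure. This is because $Y$ is transverse to the leaves, and its preimage under the Poisson map $p_1$ is symplectic. A Poisson transversal in $P$ is full in the sense of the introduction exactly when it is a full chart of $\X(P)$.
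\end{enumerate}
\end{example}

\begin{lemma}\label{factor}
A Poisson chart $U\to\X$ factors through a map $\X(U)\to\X$ that is compatible with the torsors and their sections over $U$, and such that $\cH(T^*U)\to U\times_\X U$ is \'etale. If $U$ is full, then $\X(U)\cong\X$. Every chart whose underlying Poisson manifold is $U\times\R^{2m}$ is isomorphic, over the identity, to a product chart.
\end{lemma}
\begin{proof}
The first two statements follow from Lemma \ref{unique}, applied to $U\times_\X U$, and Remark \ref{determined}. The second statement shows that $\X(U\times\R^{2m})$ is $\X(U)$ with its product chart. Applying the first statement to $U\times\R^{2m}$ then gives the third.
\end{proof}

\subsection{Bisections}
Let $U$ and $Q$ be charts of the same dimension. A morphism $U\to Q$ is the same as a {\em Lagrangian bisection}, that is, a section $b$ of $p_2:Q\times_\X U\to U$ such that $b^*\omega_{QU}=0$ and $\bar b=p_1\circ b$ is an open embedding.

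For $f\in C^\infty(U)$, the Hamiltonian flow of $p_1^*f$ moves the unit section of $U\times_\X U$ through Lagrangian bisections. Locally and for small $t$, this gives morphisms $\exp(tf)$ covering the flow of $X_f$. The vector field is invariant, so these morphisms satisfy the group law and
\begin{equation}\label{natural}
b\circ\exp(t\,\bar b^*f)=\exp(tf)\circ b
\end{equation}
for every morphism $b$ with target $U$. If $X_f$ is complete, they glue to a one-parameter group of automorphisms of $U$.

Now let $U$ be a ball, $I$ an open interval or the circle $\R/2\pi\mathbb Z$, and $b:I\times U\to Q\times_\X U$ a smooth family of Lagrangian bisections $b_\theta$. The form $b^*\omega_{QU}$ is closed and vanishes on each $\{\theta\}\times U$. So it equals $dh\wedge d\theta$ for a function $h$ on $I\times U$. Give $\R\times I$ the form $d\rho\wedge d\theta$. The {\em suspension}
\begin{equation}\label{susp}
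U\times\R\times I\to Q\times\R\times I,\qquad
(u,\rho,\theta)\mapsto\bigl(\bar b_\theta(u),\,\rho-h(\theta,u),\,\theta\bigr)
\end{equation}
is an open embedding. Under the isomorphism $b$, it pulls $\tau_Q+d\rho\wedge d\theta$ back to
\[ \tau_U+dh\wedge d\theta+(d\rho-dh)\wedge d\theta=\tau_U+d\rho\wedge d\theta. \]
So it is a morphism of product charts. For $b_\theta=\exp(\theta f)$ one can take $h=-f$.

\begin{lemma}\label{bisec}
Let $Q$ and $Q'$ be Poisson charts of the same dimension.
\begin{enumerate}
\item A germ of Lagrangian bisection passes through each point of $Q\times_\X Q'$. Two germs through the same point are joined by a smooth path of such germs.
\item There are countably many morphisms $b_j:U_j\to Q$, with $U_j\subset Q$ open, such that for every $x\in Q$ each component of $Q_x$ contains one of the points $b_j(x)$.
\item There are countably many smooth loops of morphisms $b_{j,\theta}:U_j\to Q$, with $U_j\subset Q$ open, such that for every $x\in Q$ each loop in $Q_x$ is freely homotopic to one of the loops $\theta\mapsto b_{j,\theta}(x)$.
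\end{enumerate}
\end{lemma}
\begin{proof}
1. In the tangent space put $W=\ker dp_2$. Then $W^\perp=\ker dp_1$, and both have half the dimension. With $N=W\cap W^\perp$ there is a symplectic splitting $V_1\oplus V_2\oplus(N\oplus N^*)$ in which $W=V_1\oplus N$ and $W^\perp=V_2\oplus N$. The sum of $N^*$ and the graph of an anti-symplectic isomorphism $V_1\to V_2$ is a Lagrangian subspace transverse to $W$ and $W^\perp$. A Darboux chart now gives a germ of bisection.

Let $L,L'$ be two such subspaces. Consider the linear map that fixes $W$ pointwise and projects $L$ to $L'$ along $W^\perp$. It is symplectic. The symplectic maps fixing $W$ pointwise form an extension of $\mathrm{Sp}(V_2)$ by a unipotent group. This group is connected, so $L$ and $L'$ are joined by a path of such subspaces. Finally, dilation in a Darboux chart joins any germ to a linear one.

2. Fix an \'etale presentation $S_1\rra S_0$ of $Q\times_\X Q$. By part 1, each point of $S_0$ lies on a bisection. It has a neighbourhood all of whose points are joined to this bisection inside their $p_2$-fibres. Countably many of these neighbourhoods cover $S_0$.

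3. Take a Haefliger loop $(c_i,g_i)$ in $Q_x$, with $c_i$ smooth. Translation in Darboux charts lifts short pieces of each $c_i$ to paths of germs of Lagrangian bisections. We join consecutive lifts using part 1, after transport by $g_i$ at the end of $c_i$, and we make the paths stationary near the junctions. By compactness this gives a smooth loop $b_\theta$ of morphisms defined near $x$, and $b_\theta(x)$ is a reparametrization of the given loop.

It remains to select countably many. Choose countable bases of $S_0$ and $S_1$ consisting of open sets on which $p_2$ is a trivial fibration by balls. A {\em type} is a finite cyclic sequence of basic sets $O_i\subset S_0$ and $A_i\subset S_1$, such that the arrows of $A_i$ go from $O_i$ to $O_{i+1}$. A loop has this type if $c_i\subset O_i$ and $g_i\in A_i$. Every loop has some type after subdivision, and two loops of the same type in the same fibre are freely homotopic. If $b_\theta(x)$ has a given type, so does $b_\theta(y)$ for $y$ near $x$. Hence, for each of the countably many types, countably many loops of morphisms represent it in all fibres where it occurs.
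\end{proof}

\section{Poisson handles}\label{hand}

\subsection{The Construction}
Gluing charts along morphisms usually destroys the Hausdorff property. We avoid this by spreading the gluing over a surface.

\begin{lemma}\label{bands}
Let $Y$ and $Y_j$ be countably many Poisson charts of the same dimension, with morphisms $a_j,a'_j:Y_j\to Y$. There are a chart $Y'$ and a morphism $Y\times\R^2\to Y'$ with the following properties.
\begin{enumerate}
\item $Y\times\{0\}$ is closed in $Y'$.
\item Each fibre $Y'_x$ has the same fundamental groupoid as $Y_x$ with the cylinders $(Y_j)_x\times[0,1]$ attached along $a_j$ and $a'_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\R^2$ symplectically with the open lower half plane $\Sigma$. Take bands $B_j=(0,1)\times(-1,2)$ with the standard area form. Glue the end $(0,1)\times(-1,0)$ of $B_j$ to $(4j,4j+1)\times(-1,0)\subset\Sigma$ by a translation. Glue the end $(0,1)\times(1,2)$ to $(4j+2,4j+3)\times(-1,0)$ by a half turn. In both cases the inner edge of the end goes to the boundary line, which does not belong to $\Sigma$. So the gluing maps have closed graphs, and we obtain a Hausdorff symplectic surface $\hat\Sigma$.

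Define $Y'$ by gluing each $Y_j\times B_j$ to $Y\times\Sigma$, using $a_j$ over the first end and $a'_j$ over the second. The gluing maps are morphisms of product charts, and there are no triple overlaps. So the maps to $\X$ and the sections of $\T$ glue.

Two points of $Y'$ with different images in $\hat\Sigma$ are separated by open sets. Two points with the same image lie in a common open piece $Y\times\Sigma$ or $Y_j\times B_j$. Hence $Y'$ is Hausdorff, and it is a Poisson chart. The subset $Y\times\{0\}$ is a fibre of $Y'\to\hat\Sigma$, so it is closed. Property 2 is van Kampen's theorem for the cover of $Y'_x$ by $Y_x\times\Sigma$ and the $(Y_j)_x\times B_j$.
\end{proof}

\begin{proposition}\label{handles}
Let $X$ be a Poisson chart that is an atlas of a symplectic stack $\X$. There are a full Poisson chart $P$ and a morphism $X\times\R^6\to P$ such that $X\times\{0\}$ is closed in $P$.
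\end{proposition}
\begin{proof}
We first make the fibres connected. Take morphisms $b_j:U_j\to X$ as in Lemma \ref{bisec}(2). Apply Lemma \ref{bands} with $Y=X$ and $Y_j=U_j$, the two morphisms being the inclusion and $b_j$. Call the result $Q$. Every point of $\X$ is isomorphic to some $x\in X$. In $Q_x$, each component of $X_x$ is joined by a cylinder to the unit $1_x$, and every cylinder is attached to $X_x$. So all fibres of $Q$ are connected.

We now kill their fundamental groups. Take loops $b_{j,\theta}:U_j\to Q$ as in Lemma \ref{bisec}(3). After refining, we may assume that $U_j$ is a ball and that the function $h_j$ in (\ref{susp}) satisfies $|h_j|<c_j$ for a constant $c_j$. Use the coordinates $\rho=|z|^2/2$ and $\theta=\arg z$ on $\C$, and let $C_j=\{\rho>c_j\}$. The suspension restricts to a morphism $U_j\times C_j\to Q\times\C$. Apply Lemma \ref{bands} with
\[ Y=(Q\times\C)\sqcup\bigsqcup_j\,(U_j\times\C),\qquad Y_j=U_j\times C_j, \]
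the two morphisms being this suspension and the inclusion into $U_j\times\C$. Call the result $P$. It contains $Q\times\C\times\R^2$, and hence $X\times\R^6$, with $X\times\{0\}$ closed.

Let $x\in Q$. On the level of fundamental groupoids, $P_x$ is obtained from $Q_x\times\C$ by attaching $E\times\C$ along $E\times C_j$, for each $j$ and each component $E$ of $(U_j)_x$. The inclusion $E\times C_j\to E\times\C$ is a map of connected stacks which is surjective on $\pi_1$ and kills the circle in $C_j$. So $P_x$ is connected, and $\pi_1(Q_x)\to\pi_1(P_x)$ is surjective and kills the images of these circles.

If $x\in U_j$, the circle through $1_x\in(U_j)_x$ has image $\theta\mapsto b_{j,\theta}(x)$ in $Q_x$. These loops represent all conjugacy classes of $\pi_1(Q_x)$. Hence $P_x$ is 1-connected.
\end{proof}

\subsection{Realization}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Proposition \ref{handles} to $X\to\X=X/\K$. By Lemma \ref{factor}, $\cH(T^*P)\cong P\times_\X P$, and its restriction to $X$ is $X\times_\X X=\K$. The closed Poisson transversal $X$ meets every leaf, because it is an atlas and the fibres of $P$ are connected. If $\K$ is a Lie groupoid, so is $P\times_\X P$.

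Now let $\Gamma\rra M$ be a quasi-symplectic groupoid with quotient $\X$. It carries a multiplicative 2-form $\omega$ with $d\omega=p_1^*H-p_2^*H$ for a closed 3-form $H$ on $M$. The anchor and $\omega$ identify its Lie algebroid with a maximal isotropic subbundle of $TM\oplus T^*M$ \cite{BCWZ,X2}. The local primitives of $H$, identified along arrows by means of $\omega$, form an $\Omega^2_{cl}$-torsor $\T$ on $\X$.

Through any $x\in M$ choose a small ball $U$ complementary to the orbit, and a section of $\T$ over it. Then $U\to\X$ is a submersion. The fibre of $A_U$ at $x$ is the isotropy Lie algebra. By maximal isotropy it is mapped isomorphically onto the conormal space of the orbit, which is $T_x^*U$. After shrinking $U$, the map $\sigma_U$ is therefore an isomorphism.

For two such balls, $\omega_{UV}$ is nondegenerate. Indeed, by (\ref{IM}) and its analogue for $V$, a vector in its kernel is killed by $dp_1$ and $dp_2$. So it has the form $\tilde a$ with $\sigma_U(a)=0$, and it vanishes. Since the orbit space is connected, the dimensions of all the balls have the same parity. Choose countably many balls covering $\X$, and multiply them by suitable $\R^{2k}$ to make their dimensions equal. Their disjoint union $X$ is an atlas, and $X\times_\X X$ is a symplectic groupoid presenting $(\X,\T)$. Now apply the first part.
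\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
1. Let $\Gamma\rra M$ be a Lie groupoid with algebroid $A$ and quotient $\X$. Its cotangent groupoid $T^*\Gamma\rra A^*$ is symplectic \cite{CDW}, and its quotient $\Y$ maps to $\X$. Choose a full chart $P\to\Y$.

The source and target of $T^*\Gamma$ are fibrewise linear and surjective. Lifting $P$ locally to $A^*$, we see that $P\times_\Y A^*\to P\times_\X M$ is an affine bundle. It follows that $P\to\X$ is a submersion. For $x\in M$, the space $P\times_\Y A_x^*$ is an affine bundle over the fibre $P\times_\X\{x\}$. It also submerses onto the vector space $A^*_x$ with 1-connected fibres. By Lemma \ref{vietoris}, $P\to\X$ is full. The required groupoid is $P\times_\X P$.

2. Suppose that both groupoids have quotient $\X$. Then $B=M_1\times_\X M_2$ is an \'etale stack, and its projections have 1-connected fibres. By part 1, applied to a presentation of $B$, there is a submersion $Z\to B$ from a manifold with 1-connected fibres. By Lemma \ref{vietoris} the maps $Z\to M_i$ have 1-connected fibres. Both pull-back algebroids are the algebroid of $Z\times_\X Z$.

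Conversely, given such a $Z$, let $A$ be the common pull-back. The pull-back of $\cH(A_i)$ to $Z$ is effective and has 1-connected source fibres, by Lemmas \ref{effective} and \ref{vietoris}. So both pull-backs are isomorphic to $\cH(A)$ by Lemma \ref{unique}.
\end{proof}

\section{Morita equivalence}\label{morita}

\subsection{Dual Pairs and Transversals}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume 1, so that $P_1$ and $P_2$ are full charts of one symplectic stack $\X$. Their dimensions have the same parity, say $\dim P_2=\dim P_1+2k$. Proposition \ref{handles}, applied to $(P_1\times\R^{2k})\sqcup P_2$, gives a full chart $P$ containing both as closed Poisson transversals. Since $\X(P)\cong\X$, they are full in $P$. This proves 3. Conversely, 3 gives $\X(P_1)\cong\X(P)\cong\X(P_2)$ by Example \ref{ex} and Lemma \ref{factor}.

Next we deduce 2 from 1. Let $B=P_1\times_\X P_2$. By Theorem \ref{main4} there is a submersion $g:Z\to B$ from a manifold with 1-connected fibres. Choose an embedding $e:Z\to\R^{2m}$. Let $\nu\to Z$ be the orthogonal complement of $de(\ker dg)$ in $Z\times\R^{2m}$. The map
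\[ (g',e'):\nu\to B\times\R^{2m},\qquad (z,v)\mapsto(g(z),\,e(z)+v) \]
has invertible differential along the zero section. So it is \'etale on a bundle of small open balls $Z'\subset\nu$. Put $S=Z'\times\R^{2m}$ and consider the \'etale map
\[ S\to B\times\R^{2m}\times\R^{2m},\qquad (z,w)\mapsto(g'(z),\,e'(z)+w,\,w). \]
Pull back $\omega_{P_1P_2}\oplus\omega_0\oplus(-\omega_0)$ to $S$, where $\omega_0$ is the standard form. By Lemma \ref{dual}, the submersions
\[ \mu_1(z,w)=(p_1g'(z),\,e'(z)+w),\qquad \mu_2(z,w)=(p_2g'(z),\,w) \]
are Poisson and anti-Poisson, and their fibres are symplectic orthogonals. Each fibre of $\mu_i$ projects diffeomorphically onto a fibre of $p_ig':Z'\to P_i$. These are 1-connected by Lemma \ref{vietoris}.

Finally assume 2. Since $\X(P_i\times\R^{2m})\cong\X(P_i)$, we may take $m=0$. Let $\mu_i:(S,\omega)\to P_i$ be the two maps. Both maps $S\to\X(P_i)$ are full by Lemma \ref{vietoris}. Give them the sections $\mu_1^*\tau_{P_1}$ and $\mu_2^*\tau_{P_2}+\omega$. The Lie algebroid of $S\times_{\X(P_i)}S$ is
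\[ A_i=\{(v,\alpha_i)\in TS\oplus\mu_i^*T^*P_i:\ d\mu_i(v)=\pi_i^\sharp\alpha_i\}. \]
The corresponding maps in (\ref{IM}) are $\sigma_1(v,\alpha_1)=\mu_1^*\alpha_1$ and $\sigma_2(v,\alpha_2)=\mu_2^*\alpha_2+i_v\omega$. Since we have a dual pair, the equation
\[ i_v\omega=\mu_1^*\alpha_1-\mu_2^*\alpha_2 \]
parametrizes each of $A_1$ and $A_2$ by the pairs $(\alpha_1,\alpha_2)$. So the anchors and the $\sigma_i$ embed $A_1$ and $A_2$ onto the same subbundle of $TS\oplus T^*S$. Both embeddings carry the bracket to the Courant bracket, as they describe pull-backs and gauge transforms of Dirac structures \cite{BR,FM}.

We thus have an isomorphism of Lie algebroids $A_1\cong A_2$ matching $\sigma_1$ with $\sigma_2$. By Lemma \ref{unique} and Remark \ref{determined}, the two groupoids over $S$ are isomorphic together with their 2-forms. Hence $\X(P_1)\cong\X(P_2)$ as symplectic stacks.
\end{proof}

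\subsection{Representation Categories}
Write $\X_i=\X(P_i)$, and let $F:\Tors(P_1)\to\Tors(P_2)$ be any equivalence of categories. The subobjects of a chart $Q$ are its open subsets. So $F$ induces an isomorphism between the lattices of open subsets of $Q$ and $FQ$, and hence a homeomorphism
\[ \phi_Q:Q\to FQ, \]
which is natural in $Q$.

\begin{lemma}\label{rigid}
Let $E=Q\times\R^2$ be a product chart. Then $\phi=\phi_E$ is a diffeomorphism, and $\pi_{FE}=c\,\phi_*\pi_E$ for a locally constant, nowhere zero function $c$.
\end{lemma}
\begin{proof}
{\em Step 1: splitting $FE$.} The translations of $\R^2$ and the map $-1$ act on the chart $E$. Through $F$ they act on $FE$ by Poisson diffeomorphisms, and $\phi$ is equivariant. So the action of $\R^2$ on $FE$ is continuous, free and proper. A continuous action of a Lie group by diffeomorphisms is smooth \cite[Chapter V]{MZ}. Hence $FE$ is a principal $\R^2$-bundle over a manifold $Q'$. The involution acts on each fibre as a point reflection, and its fixed points form a smooth section. We may therefore write
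\[ FE=Q'\times\R^2,\qquad \phi=\psi\times\id \]
for a homeomorphism $\psi:Q\to Q'$.

By invariance, $\pi_{FE}=\pi'+c\,\pi_0$. Here $\pi'$ is a bivector on $Q'$, $c\in C^\infty(Q')$, and $\pi_0$ is the Poisson structure of $\R^2$. The Jacobi identity says that $\pi'$ is Poisson and that $c$ is a Casimir function.

{\em Step 2: $c$ is nowhere zero.} For fixed $y\in Q'$, the points $(y,v)$ are related by automorphisms of the chart, so they are isomorphic in $\X_2$. A fibre of a chart has countably many components, and each of them maps into a single leaf. So these points lie on countably many leaves. If $c(y)=0$, they would lie on pairwise distinct leaves.

{\em Step 3: $c$ is locally constant.} Take $H\in C_c^\infty(\R^2)$ equal to $1$ near the origin, with flow $g_t$. The automorphisms $F(\id\times g_t)$ and $\exp(tH/c)$ of $FE$ cover the same diffeomorphism. So they differ by an automorphism $z_t$ covering the identity. By (\ref{natural}), $z_t$ commutes with all Hamiltonian automorphisms. Hence the largest open set on which $z_t$ is the identity morphism is a union of leaves. This set contains the complement of $Q'\times\operatorname{supp}H$, so by Step 2 it is all of $FE$.

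Near $Q'\times\{0\}$ the morphism $F(\id\times g_t)$ is the identity. Therefore $\exp(t/c)$ is the identity there for all $t$. In an \'etale chart of $FE\times_{\X_2}FE$, the flow line of $p_1^*(1/c)$ through the unit at $(y,0)$ thus consists of mutually isomorphic points. There are only countably many such points, so the flow line is constant. This means that $dc=0$ at $y$.

{\em Step 4: $\phi$ is a diffeomorphism.} Let $f\in C^\infty(Q)$, and let $\gamma_\theta$ be the local flow of $X_f$. By (\ref{susp}), the map
\[ (x,\rho,\theta)\mapsto(\gamma_\theta(x),\,\rho+f(x),\,\theta) \]
underlies a morphism, locally in $x$ and for small $\theta$. Its conjugate by $\phi$ is
\begin{equation}\label{shear}
(y,\rho,\theta)\mapsto\bigl(\psi\gamma_\theta\psi^{-1}(y),\,\rho+f(\psi^{-1}y),\,\theta\bigr).
\end{equation}
This also underlies a morphism, so it is smooth and Poisson. Thus $f\circ\psi^{-1}$ is smooth for every $f$, and $\phi^{-1}$ is smooth. By Step 3 and Lemma \ref{factor}, each component of $FE$ is isomorphic to a product chart. The same argument, applied to a quasi-inverse of $F$, shows that $\phi$ is smooth.

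{\em Step 5: the bracket.} Identify $Q$ with $Q'$ by $\psi$. The map (\ref{shear}) preserves $\pi'+c\,\pi_0$. At $\theta=0$ this says that $\pi'^\sharp df=c\,X_f$. Since $f$ is arbitrary, $\pi'=c\,\pi_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
An isomorphism of symplectic stacks identifies their charts and preserves the underlying Poisson manifolds. Rescaling all forms identifies $\Tors(P_2,\pi_2)$ with $\Tors(P_2,\lambda\pi_2)$. This gives one direction of the two statements about $\Tors$.

For the other direction, let $F$ be an equivalence. The chart $FP_1$ of $\X_2$ is homeomorphic to $P_1$, so $\dim P_1$ and $\dim P_2$ have the same parity. After stabilizing one of them, we may assume that both have dimension $n$. Put $N=n+18$.

The chart $P_1\times\R^{18}$ is connected, so Lemma \ref{rigid} gives a single constant $c$ for it. By Lemma \ref{bisec}(1), every $N$-dimensional chart $Q$ of $\X_1$ is locally isomorphic to this one. By naturality, $\phi_Q$ is a diffeomorphism that multiplies the Poisson structure by $c$. Replace $\pi_2$ by $\lambda\pi_2$ with $\lambda=1/c$; note that $\lambda=1$ if $F$ commutes with passing to the underlying Poisson manifold. Now all these $\phi_Q$ are Poisson diffeomorphisms. So $F$ and its quasi-inverse transport $N$-dimensional charts and their morphisms between $\X_1$ and $\X_2$, without changing the underlying Poisson manifolds and maps.

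We build a chain of open Poisson embeddings
\[ U_0=P_2\times\R^{18}\ \subset\ U_1=R_1\times\R^{12}\ \subset\ U_2=R_2\times\R^6\ \subset\ U_3 \]
by attaching handles alternately over $\X_1$ and $\X_2$. At each stage the transported chart is a product chart, by Lemma \ref{factor}.
\begin{enumerate}
\item The chart $U_0$ is full over $\X_2$. Transport it to $\X_1$, so that $P_2$ becomes a chart of $\X_1$. Apply Proposition \ref{handles} to the atlas $P_1\sqcup P_2$ to obtain $R_1$. Then $U_1$ is full over $\X_1$.
\item Transport $U_0\subset U_1$ to $\X_2$. There $U_1$ is an atlas, since it contains $U_0$. So $R_1$ is an atlas, and Proposition \ref{handles} gives $R_2$. Then $U_2$ is full over $\X_2$.
\item Transport $U_1\subset U_2$ to $\X_1$. In the same way we obtain $U_3$, which is full over $\X_1$.
\end{enumerate}
Thus $U_0\subset U_2$ is a morphism of full charts of $\X_2$, and so $U_0$ is a full chart of $\X(U_2)$. Likewise $U_1$ is a full chart of $\X(U_3)$. Lemma \ref{factor} gives maps
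\[ \X(U_0)\to\X(U_1)\to\X(U_2)\to\X(U_3) \]
which are compatible with the torsors and \'etale on the groupoids. By Lemma \ref{unique}(2), both composites of two consecutive maps are isomorphisms. So the middle map has a left and a right inverse, and all three maps are isomorphisms. Hence $\X_2\cong\X(U_0)\cong\X(U_1)\cong\X_1$.

It remains to treat $\Rep(P)$ for integrable $P$. Morita equivalences \cite{X1} and rescalings induce equivalences of these categories. So it suffices to recover $\Tors(P)$ from the abstract category $\Rep(P)$.

Fibre products exist in $\Rep(P)$ and are computed on the underlying spaces. So the monomorphisms are the open embeddings, and the subobjects are the invariant open subsets. We claim that $S$ is a torsor if and only if
\begin{enumerate}
\item[(a)] for every morphism $T\to S$, the object $T$ is a union of subobjects on which the morphism is a monomorphism, and
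\item[(b)] the lattice of subobjects of $S$ is the lattice of open subsets of a manifold.
\end{enumerate}
If $S$ is a torsor, then any $T\to S$ is the pull-back of a local diffeomorphism to its quotient, so (a) and (b) hold. Conversely, the action on any $S$ is locally free, because the moment map is a submersion. So its quotient is an \'etale stack, and pulling back to an \'etale atlas gives a surjective morphism from a torsor to $S$. By (a), $S$ is a union of invariant open subsets that are torsors. Hence it is principal over a possibly non-Hausdorff manifold, which is Hausdorff by (b).
\end{proof}

\begin{remark}
Non-invertible morphisms are needed in Theorem \ref{main3}. Give $\R^2$ and $\R^2\setminus\{0\}$ the zero Poisson structure. Each embeds as an open subset of the other. So the groupoid of torsors and isomorphisms of each is equivalent to a union of components of that of the other, compatibly with the quotient Poisson manifolds. By the Cantor--Bernstein argument the two groupoids are equivalent, again compatibly with the quotients. But the leaf spaces are not homeomorphic, so the two manifolds are not Morita equivalent.
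\end{remark}

\begin{remark}
We do not know whether one can always take $m=0$ in Theorem \ref{main2}. We have also not studied the finer relation defined by the other groupoid $\G(T^*P)$ of \cite{TZ2}. That relation does not extend Xu's, since it distinguishes the symplectic sphere from a point.
\end{remark}

\end{document}
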